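\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Explicit Neumann ovaloids]{The Neumann ovaloid is explicit only in dimensions two and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is there a formula for the homogeneous solid that attracts exterior points as two point masses do? In the plane this solid is bounded by an algebraic curve, and in $\RR^4$ Karp and Lundberg described it by an elliptic integral. We prove that in every other dimension, including three, its profile satisfies no algebraic differential equation, except for at most countably many distances between the masses. Hence no finite expression in elementary, elliptic, abelian, hypergeometric or Painlev\'e functions describes it. More generally, for any configuration of at least two points in $\RR^n$ and generic large masses, the boundary is differentially algebraic if and only if $n=2$, or $n=4$ and the points are collinear.
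\end{abstract}

\maketitle

\section{Introduction}

Let $|B|$ be the volume of the unit ball of $\RR^n$. A bounded open set $\Omega$ is a \emph{quadrature domain} with nodes $a_1,\dots,a_N\in\Omega$ and weights $m_1,\dots,m_N>0$ when
\begin{equation}\label{eq:QF}
\int_\Omega h\,dV=|B|\sum_{j=1}^N m_j\,h(a_j)
\end{equation}
for every integrable harmonic function $h$ in $\Omega$. Seen from outside, such a body attracts as $N$ point masses do. One solution of \eqref{eq:QF} is singled out by requiring the inequality $\ge$ for subharmonic $h$. It exists and is unique up to a null set \cite{Sakai,G90}, and we denote it by $\Omega(a,m)$. It is also the region filled by a Hele-Shaw flow with sources at the nodes. In the plane its boundary is always algebraic \cite{AS}. In higher dimensions explicit quadrature domains of any kind are scarce \cite{Karp,EL}.

\subsection{Neumann's oval and ovaloids}

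Take the two nodes $0$ and $\epsilon e_1$. If
\begin{equation}\label{eq:overlap}
0<\epsilon<m_1^{1/n}+m_2^{1/n},
\end{equation}
then $\Omega(a,m)$ is a smooth solid of revolution. We call it a \emph{Neumann ovaloid}, also when the weights are unequal. Its \emph{profile} is the section of its boundary by a plane through the axis.

For equal weights and $n=2$ the profile is the quartic oval of C.~Neumann. For equal weights and $n=4$, Karp and Lundberg \cite{KL} wrote the conformal map onto the region inside the profile as an elliptic integral. They used the method by which Eremenko and Lundberg \cite{EL} had constructed non-algebraic quadrature domains in $\RR^4$. That construction answered a question of H.~S.~Shapiro, and confirmed for $n=4$ the conjecture \cite{Lund} that such domains exist for all $n\ge3$. It also shows that a non-algebraic domain may still have an explicit formula. No formula for the ovaloid has been found in any other dimension; see \cite[\S3.3]{JKLS}.

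\subsection{Explicit formulas}

A function of one variable is \emph{differentially algebraic} if it satisfies an equation $W(x,y,y',\dots,y^{(r)})=0$ with $W$ a nonzero polynomial. This class contains the algebraic and elementary functions, elliptic, abelian and theta functions, the solutions of linear differential equations with rational coefficients, and the Painlev\'e transcendents. It is closed under arithmetic operations, integration, composition and inversion; see \cite{Rubel}.

We call a connected real-analytic hypersurface \emph{differentially algebraic} if some piece of it is a graph $x_n=g(x_1,\dots,x_{n-1})$ such that the $x_i$, $g$ and all partial derivatives of $g$ generate a field of finite transcendence degree over $\RR$. By the chain rule, this does not depend on the linear coordinates. It holds whenever the hypersurface has a parameterization or an implicit equation built from finitely many functions of the above class. In particular it holds for a surface of revolution whose profile satisfies an algebraic differential equation.

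\begin{thm}\label{thm:two}
Let $n\ge3$, $n\ne4$, and fix $m_1,m_2>0$. For all but countably many $\epsilon$ in the range \eqref{eq:overlap}, no arc of the profile of the Neumann ovaloid satisfies an algebraic differential equation.
\end{thm}

For an arbitrary configuration of nodes, let $P_a$ be the set of weights $m$ for which $\Omega(a,m)$ contains the convex hull of the nodes. It contains all weights with sufficiently large sum, and for $m\in P_a$ the boundary is connected and real-analytic (see Section \ref{sec:prelim}).

\begin{thm}\label{thm:all}
Let $a_1,\dots,a_N$ be distinct points of $\RR^n$, where $n,N\ge2$.
\begin{enumerate}
\item[(a)] If $n=2$, or if $n=4$ and the nodes are collinear, then $\partial\Omega(a,m)$ is differentially algebraic for every $m\in P_a$.
\item[(b)] In all other cases, the weights $m\in P_a$ for which $\partial\Omega(a,m)$ is differentially algebraic lie in a countable union of proper analytic subsets. In particular they have measure zero.
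\end{enumerate}
\end{thm}

\begin{rem}
Part (a) is due to \cite{AS} for $n=2$, and follows from the method of \cite{EL,KL} for $n=4$. The new assertions are Theorem \ref{thm:two} and part (b). They exclude any differentially algebraic formula valid on an open set of parameters, however its constants depend on the parameters. We do not know whether exceptional parameter values occur.
\end{rem}

We let the nodes merge and magnify the complexified boundary near them. The limit is an algebraic curve, the corrections are iterated integrals on that curve, and their monodromy is too large for a differential equation. Monodromy was used to prove non-algebraicity in \cite{EL}. Lower bounds on transcendence from the monodromy of higher variational equations are the subject of \cite{MRS,CW}, and Lemma \ref{lem:mono} is an elementary variant of that idea. The use of Wronskians in Lemma \ref{lem:wron} goes back to Ritt and Gourin \cite{RG}.

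Section \ref{sec:prelim} reduces both theorems to statements about formal series. Section \ref{sec:equation} derives an equation for the ovaloid, and Section \ref{sec:mono} studies its monodromy. Theorems \ref{thm:two} and \ref{thm:all} are proved in Sections \ref{sec:two} and \ref{sec:all}. The appendix treats analytic dependence on the data.

\section{Preliminaries}\label{sec:prelim}

Let $n\ge3$. From now on we allow some weights to vanish and nodes to coincide. Let $\mu$ be the measure on the right of \eqref{eq:QF}, and normalize Newtonian potentials by $-\Delta U^\mu=\mu$. The set $\Omega=\Omega(a,m)$ is characterized by the property that
\[
u=U^\mu-U^\Omega
\]
is positive in $\Omega$ and zero outside. It increases with the weights, so it contains the ball of radius $m_j^{1/n}$ about $a_j$ \cite{Sakai,G90}.

We use the following theorem of Gustafsson and Sakai \cite[\S4]{GS}. If $\mu$ is supported in a closed half-space, then the part of $\Omega$ outside that half-space is the region between the bounding hyperplane and the graph of a real-analytic function over an open subset of it.

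Call $(a,m)$ \emph{regular} if $\Omega$ contains the convex hull of the nodes. In that case $\partial\Omega$ is a real-analytic hypersurface, and every exterior point is joined to infinity by an exterior ray. Also $\Omega$ is connected, since each component contains a node. Hence $\partial\Omega$ is connected. Two nodes satisfying \eqref{eq:overlap} are regular. The next lemma is proved in the appendix.

\begin{lem}\label{lem:analytic}
The regular data form a relatively open set. Near a regular datum, $\partial\Omega(a,m)$ is a normal graph over the boundary for that datum. For every $k$, the height of the graph is a real-analytic function of $(a,m)$ with values in $C^k$.
\end{lem}

We consider two families of regular data. In the first, two weights are fixed and $\epsilon$ runs over the interval \eqref{eq:overlap} together with $0$. In the second, the nodes are fixed and $m$ runs over $P_a$. The set $P_a$ is connected, because with any vector it contains all larger ones.

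\begin{lem}\label{lem:wron}
For each of these families, one of the following holds.
\begin{enumerate}
\item[(i)] The parameters with differentially algebraic boundary lie in a countable union of proper analytic subsets.
\item[(ii)] There are nonzero polynomials $W_1,\dots,W_{n-1}$ such that
\[
W_i(x_i,g,\partial_ig,\partial_i^2g,\dots)=0
\]
wherever a boundary in the family, or a dilate of one, is a graph $x_n=g(x_1,\dots,x_{n-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that one boundary is differentially algebraic. For each $i$, finitely many distinct monomials in $x_i,g,\partial_ig,\dots$ are then linearly dependent over $\RR$, so their Wronskian $W_i$ with respect to $x_i$ vanishes. As a polynomial, $W_i$ is nonzero, since distinct monomials are linearly independent polynomials. It is homogeneous under dilations, and only countably many tuples $(W_i)$ arise in this way.

Multiply $W_i(x_i,g,\dots)$ by a high power of the last component of the unit normal. The result extends to a real-analytic function $E_i$ on the connected surface $\partial\Omega$, so it vanishes everywhere. By Lemma \ref{lem:analytic}, for each tuple the quantity $\sum_i\int_{\partial\Omega}E_i^2\,dS$ is a real-analytic function of the parameters. If one of these countably many functions vanishes identically we have (ii), and otherwise (i).
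\end{proof}

To exclude (ii) we expand about the ball. Let $\sum m_j=1$ and place the nodes at $\epsilon a_j$. For small $\epsilon$, Lemma \ref{lem:analytic} gives $\partial\Omega=\{\rho(\omega)\omega:|\omega|=1\}$ with Taylor series $\rho=1+\sum_{k\ge1}\epsilon^k\rho_k$. Write $\langle\cdot\rangle$ for the mean over the unit sphere. For a homogeneous harmonic polynomial $H$ of degree $\ell$, \eqref{eq:QF} reads
\begin{equation}\label{eq:moment}
\frac{n}{\ell+n}\langle\rho^{\ell+n}H\rangle=\epsilon^\ell\sum_jm_jH(a_j).
\end{equation}

\begin{lem}\label{lem:poly}
Each $\rho_k$ is a sum of spherical harmonics of degrees $k,k-2,\dots$, and depends polynomially on the weights.
\end{lem}

\begin{proof}
The coefficient of $\epsilon^k$ in \eqref{eq:moment} expresses $\langle\rho_kH\rangle$ through means $\langle\rho_{k_1}\cdots\rho_{k_s}H\rangle$ with $k_1+\dots+k_s=k$ and $s\ge2$, together with $\sum m_jH(a_j)$ if $\ell=k$. The claim follows by induction.
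\end{proof}

In Sections \ref{sec:equation} and \ref{sec:all} we will have a complex coordinate $\xi$ in which $\rho_k$ is a combination of $\xi^k,\xi^{k-2},\dots,\xi^{-k}$. Thus $\rho$ is a formal power series in $\epsilon\xi$ and $\epsilon/\xi$. We put
\[
z=\rho\xi,\qquad w=\rho/\xi,
\]
and magnify by setting
\begin{equation}\label{eq:stretch}
\xi=\epsilon\eta,\qquad z=\epsilon\zeta,\qquad w=v/\epsilon,\qquad\delta=\epsilon^2.
\end{equation}
Then $\rho$ is a power series in $\delta\eta$ and $1/\eta$. The relation $\zeta=\rho\eta$ can be inverted, and
\[
v=\rho^2/\zeta\in\CC((1/\zeta))[[\delta]],\qquad v|_{\delta=0}=\zeta^{-1}+O(\zeta^{-2}).
\]
The substitution only regroups the terms of a double series. So it neither creates nor destroys polynomial relations among $z,w,dw/dz,\dots$.

We write $\Res$ for the coefficient of $d\zeta/\zeta$ in a formal differential. It vanishes on exact differentials. Since $d\zeta/\zeta=d\xi/\xi+d\log\rho$, it is also the coefficient of $d\xi/\xi$ in the expansion in $\xi$. We write $\partial$ or a prime for $d/d\zeta$, and $\partial^{-1}$ for termwise integration that discards the term in $\zeta^{-1}$. Finally,
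\[
\nu=n/2,\qquad(c)_k=c(c+1)\cdots(c+k-1).
\]

\section{An equation for the Neumann ovaloid}\label{sec:equation}

Take the nodes $0$ and $\epsilon e_1$. After a dilation, $m_1+m_2=1$. Let $\theta$ be the polar angle in the $(x_1,x_n)$-plane and $\xi=e^{i\theta}$. Then $z=x_1+ix_n$ and $w=x_1-ix_n$ on the profile, so $w(z)$ is its Schwarz function. Put
\[
\varphi=\epsilon(w-z)=v-\delta\zeta,\qquad f(\zeta)=m_1\zeta^{-\nu}+m_2(\zeta-1)^{-\nu},
\]
\[
b_k=\frac{\nu}{\nu-k}\,\frac{(\nu-1)_k(2-\nu)_k}{k!}.
\]
For even $n$ we read $b_k=0$ when $k\ge\nu-1$. All other $b_k$ are nonzero. Thus the sum below is infinite for odd $n$, finite for even $n$, and has a single term for $n=4$.

\begin{lem}\label{lem:equation}
We have
\begin{equation}\label{eq:main}
\sum_{k\ge0}b_k(\delta\partial^{-1})^k\varphi^{\nu-k}=f+\delta h,\qquad h\in\zeta^{1-\nu}\CC[\zeta][[\delta]].
\end{equation}
\end{lem}

\begin{proof}
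It suffices to show that for $\ell\ge0$ the coefficient of $\zeta^{-\nu-\ell}$ on the left equals the coefficient $f_\ell$ of the same power in $f$. Indeed, each order in $\delta$ contains only finitely many higher powers, and the order $\delta^0$ contains none.

Let $H_\ell$ be the axially symmetric homogeneous harmonic polynomial of degree $\ell$ with $H_\ell(e_1)=1$. On the sphere it is a Gegenbauer polynomial in $\cos\theta$, and has the classical expansion \cite[(4.9.22)]{Szego}
\[
\frac{H_\ell\,\sin^{n-3}\theta}{\int_0^\pi\sin^{n-2}t\,dt}=\frac{2\,\ell!}{\pi(\nu)_\ell}\sum_{k\ge0}\frac{(\ell+1)_k(2-\nu)_k}{k!\,(\ell+\nu)_k}\sin(\ell+2k+1)\theta .
\]
For even $n$ the series terminates, and the formula follows by continuity in $\nu$. Let $F$ be the Gauss hypergeometric series and
\[
K_\ell(\xi)=\xi^\ell(1-\xi^2)F(\ell+1,2-\nu;\ell+\nu;\xi^2).
\]
The expansion says that $\langle PH_\ell\rangle=\frac{\ell!}{(\nu)_\ell}\Res PK_\ell\,d\xi/\xi$ for every even trigonometric polynomial $P$. Hence \eqref{eq:moment} becomes
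\begin{equation}\label{eq:K}
\frac n{\ell+n}\Res\rho^{\ell+n}K_\ell\,\frac{d\xi}\xi=\epsilon^\ell f_\ell.
\end{equation}

The coefficient of $\zeta^{-\nu-\ell}$ on the left of \eqref{eq:main} is $\epsilon^{-\ell}\Res G\,dz$, where
\[
G(z,w)=\sum_{k\ge0}\frac{(-1)^kb_k}{(\ell+\nu)_k}\,z^{\ell+\nu+k-1}(w-z)^{\nu-k}.
\]
Since $z/w=\xi^2$, Pfaff's transformation gives
\[
G_w=\nu z^{\ell+\nu-1}(w-z)^{\nu-1}F\Big(\nu-1,2-\nu;\ell+\nu;\frac z{z-w}\Big)=\nu\rho^{\ell+n-2}K_\ell .
\]
As $G$ is homogeneous of degree $\ell+n-1$,
\[
(\ell+n)G\,dz=d(zG)+G_w\,(w\,dz-z\,dw)=d(zG)+n\rho^{\ell+n}K_\ell\,\frac{d\xi}{\xi}.
\]
Taking residues and using \eqref{eq:K} finishes the proof.
\end{proof}

We turn \eqref{eq:main} into a first order system. Put $B_k=b_k\varphi^{\nu-k}$ and
\begin{equation}\label{eq:q}
q_j=\sum_{k\ge j}(\delta\partial^{-1})^{k-j+1}B_k,\qquad j\ge1.
\end{equation}
Then $q_j=O(\delta)$ and
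\begin{equation}\label{eq:system}
q_j'=\delta\,(B_j+q_{j+1}-r_j/\zeta),\qquad\varphi^\nu=f+\delta h-q_1,
\end{equation}
where $r_j\in\CC[[\delta]]$ is the discarded residue. For odd $n$ all exponents are half-integers, so $r_j=0$. For even $n$ only $q_1,\dots,q_{\nu-2}$ occur, and $r_j=O(\delta)$ because $B_j=O(\zeta^{-2})$ at $\delta=0$.

\section{Monodromy}\label{sec:mono}

Let $R$ be a compact Riemann surface with function field $\cM$. Let $\zeta\in\cM$ be a local coordinate everywhere on $R^\circ$, the complement of a finite set. Consider a system with at most countably many unknowns,
\begin{equation}\label{eq:slow}
q_j'=\delta\sum_{i\ge0}\delta^iV_{ji}(\zeta;q).
\end{equation}
Each $V_{ji}$ is a formal power series in finitely many unknowns, whose coefficients belong to $\cM$ and are holomorphic on $R^\circ$. Let $q_j=\sum_{i\ge1}\delta^iq_{ji}$ be a solution, given by formal Puiseux series at a point over $\zeta=\infty$. Each $q_{ji}'$ is a polynomial in the coefficients of lower order. By induction the $q_{ji}$ converge, and continue along every path in $R^\circ$.

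Let $\cA$ be the ring of formal power series in finitely many of the variables $y_j$. To a closed curve $c$ in $R^\circ$ we attach the derivation
\[
X_c=\sum_j\Big(\int_cV_{j0}(\zeta;y)\,d\zeta\Big)\frac{\partial}{\partial y_j}
\]
of $\cA$. Put $\FF=\cM((\epsilon))$, a quadratic extension of $\cM((\delta))$.

\begin{lem}\label{lem:mono}
Suppose that the Lie algebra generated by the $X_c$ contains $K$ vector fields that are linearly independent at $y=0$. Then some $K$ of the $q_j$ are algebraically independent over $\FF$.
\end{lem}

\begin{proof}
Call the fields $Z_1,\dots,Z_K$. Number the variables so that the matrix $(Z_iy_j)_{i,j\le K}$ is invertible at $y=0$. If $q_1,\dots,q_K$ are dependent over $\FF$, they are dependent over $\cM((\delta))$. So they satisfy a relation $P\in\cM[[\delta]][y_1,\dots,y_K]$ that is not divisible by $\delta$. Choose a base point in $R^\circ$ at which all coefficients of $P$ are finite and the value $P_0$ of $P|_{\delta=0}$ is a nonzero polynomial.

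Let $O$ be the set of values at the base point of all branches of $q$. Its elements are sequences in $\delta\CC[[\delta]]$. Let $I\subset\cA[[\delta]]$ be the ideal of series vanishing on $O$, and $I_0\subset\cA$ its reduction modulo $\delta$. Every element of $I_0$ vanishes at $y=0$. The relation $P$ persists under continuation, so $P_0\in I_0$.

Solve \eqref{eq:slow} with indeterminate initial value $y$, and continue along a loop $c$. The final value is
\[
T_c(y)=y+\delta X_cy+O(\delta^2),
\]
with components in $\cA[[\delta]]$, and $T_c$ maps $O$ into itself. Hence $G\in I$ implies $(G\circ T_c-G)/\delta\in I$. Reducing modulo $\delta$, we see that $I_0$ is stable under each $X_c$. It is therefore stable under all $\cA$-linear combinations of the $Z_i$. Among these are derivations that act as $\partial/\partial y_1,\dots,\partial/\partial y_K$ on $\CC[y_1,\dots,y_K]$. Applying them to $P_0$ produces a nonzero constant in $I_0$, a contradiction.
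\end{proof}

We apply the lemma to \eqref{eq:system}. Put $s=(\zeta/(\zeta-1))^{1/2}$, so that
\[
\zeta=\frac{s^2}{s^2-1},\qquad f=\zeta^{-\nu}(m_1+m_2s^n).
\]
Let $\cM=\CC(s,\zeta^{1/2},f^{1/\nu})$, an abelian Galois extension of $\CC(s)$. Obtain $R^\circ$ by removing the zeros of $f$ and the points over $\zeta=0,1,\infty$. The polynomial $m_1+m_2s^n$ has at least $n-1$ roots other than $\pm1$. Each gives a simple zero of a branch of $f$ at a finite point $\zeta\ne0,1$. The terms $q_{j+1}$ and $r_j/\zeta$ in \eqref{eq:system} do not contribute to $X_c$, so
\begin{equation}\label{eq:Xc}
X_c=\sum_jb_j\Big(\int_c(f-y_1)^{1-j/\nu}d\zeta\Big)\frac{\partial}{\partial y_j}.
\end{equation}

\begin{lem}\label{lem:period}
Let $j=1$ if $n$ is odd, and $1\le j\le\nu-2$ if $n$ is even. Then $f^{1-j/\nu}d\zeta$ has a nonzero period on $R^\circ$.
\end{lem}

\begin{proof}
Put $\gamma=\nu-j$, so that the form is $f^{\gamma/\nu}d\zeta$ and $\frac12\le\gamma\le\nu-1$. If all periods vanish, it equals $d\Phi$ with $\Phi\in\cM$. The form transforms by a character of the Galois group, and by averaging we may assume that $\Phi$ transforms by the same character. A power of $\Phi$ is then a rational function of $s$. So $\Phi$ has as many zeros as poles on the $s$-sphere, counted with fractional multiplicities.

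Around a root $s\neq\pm1$ of $m_1+m_2s^n$ the character is nontrivial. Thus $\Phi$ has no constant term there, and vanishes to order $1+\gamma/\nu$. The zeros therefore number at least
\[
(n-1)(1+\gamma/\nu)>n-2+2\gamma .
\]
Poles can occur only at $s=0,\infty$, each of order at most $\max(2\gamma-2,0)$, and at $s=\pm1$, each of order at most $\max(1-\gamma,0)$. Their number is at most $\max(4\gamma-4,1)$, which is less than $n-2+2\gamma$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:indep}
If $n$ is odd, arbitrarily many of the $q_j$ are algebraically independent over $\FF$. If $n\ge6$ is even, then $q_1,\dots,q_{\nu-2}$ are algebraically independent over $\FF$.
\end{lem}

\begin{proof}
Let $n$ be even. The monodromy about a simple zero of $f$ multiplies the forms $f^{1-j/\nu}d\zeta$, $1\le j\le\nu-2$, by the distinct numbers $e^{-2\pi ij/\nu}$. By Lemma \ref{lem:period} their cohomology classes are nonzero, hence linearly independent. So the vectors $X_c(0)$ span $\CC^{\nu-2}$, and Lemma \ref{lem:mono} applies.

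Let $n$ be odd. By Lemma \ref{lem:period} there is $X=X_c$ with $Xy_1=\alpha(y_1)$ and $\alpha(0)\ne0$. Let $\zeta=\chi(f)$ be the local inverse of $f$ at a simple zero. Let $Y$ be the field \eqref{eq:Xc} for a small loop on $R$ around that zero. Only integer exponents $1-j/\nu$ give a residue, so only $j=kn$ contribute, and Cauchy's formula gives
\[
Y=\sum_{k\ge1}C_k\,\chi^{(2k-1)}(y_1)\frac{\partial}{\partial y_{kn}},\qquad C_k\ne0.
\]
The functions $\chi',\chi''',\dots$ are linearly independent. Otherwise the algebraic function $\chi$ would satisfy a linear differential equation with constant coefficients, and would be a nonconstant polynomial. But $\zeta=\chi(f)$ is then impossible, because $f$ has a pole at $\zeta=0$.

The coefficients of $X$ and $Y$ depend only on $y_1$, and $Yy_1=0$. Hence
\[
(\ad X)^iY=\sum_kC_k\Big(\Big(\alpha\frac d{dy_1}\Big)^i\chi^{(2k-1)}\Big)\frac{\partial}{\partial y_{kn}} .
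\]
A power series all of whose derivatives along $\alpha\,d/dy_1$ vanish at $0$ is zero. So for every $K$, the values of these fields at $y=0$ project onto the space with coordinates $y_n,\dots,y_{Kn}$. Lemma \ref{lem:mono} applies again.
\end{proof}

\section{The ovaloid in dimensions other than two and four}\label{sec:two}

\begin{prop}\label{prop:formal}
Let $n\ge3$, $n\ne4$ and $m_1,m_2>0$. The formal profile satisfies no equation $W(z,w,dw/dz,\dots)=0$ with $W$ a nonzero complex polynomial.
\end{prop}

This implies Theorem \ref{thm:two}. Indeed, in case (ii) of Lemma \ref{lem:wron}, the equation $W_1=0$ restricted to the $(x_1,x_n)$-plane holds on the profile for all small $\epsilon$. Changing to the coordinates $z,w$ and expanding in $\epsilon$ contradicts the proposition. So (i) holds, and a proper analytic subset of an interval is countable.

\subsection{Odd dimensions}

If such an equation held, the field $\FF(\varphi,\varphi',\dots)$ would have finite transcendence degree over $\FF$. By \eqref{eq:system} and induction on $j$, all the $q_j$ lie in its extension by $\varphi^{1/2}$. This contradicts Lemma \ref{lem:indep}.

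\subsection{Even dimensions}

Let $n\ge6$ be even and $d=\nu-2\ge1$. Monodromy now yields only $d$ independent quantities, so we also use the symmetry of the profile. Let $\fp$ be the set of all polynomials $W$ that vanish on the formal profile, regarded as a system of differential equations. Define
\[
\cL[w]=\sum_{k=0}^db_k\frac{d^{d-k}}{dz^{d-k}}(w-z)^{\nu-k}.
\]

\begin{lem}\label{lem:closure}
Let $w(z)$ be a solution of $\fp$ with $dw/dz\ne0$.
\begin{enumerate}
\item[(i)] The inverse function of $w$ is a solution of $\fp$.
\item[(ii)] If $\widetilde w\not\equiv z$ and $\cL[\widetilde w]=\cL[w]$, then $\widetilde w$ is a solution of $\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
The substitution $\xi\mapsto1/\xi$ preserves $\rho$ and interchanges $z$ and $w$. So interchanging the roles of $z$ and $w$ in an element of $\fp$, and clearing powers of $dw/dz$, gives an element of $\fp$. This proves (i).

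For (ii), put $\phi=w-z$. The highest derivative occurs in $\cL$ through the term $\nu\phi^{\nu-1}d^d\phi/dz^d$. Hence for $W\in\fp$ and large $e$ we can write
\[
\phi^eW=\sum_MM\cdot W_M\Big(z,\cL,\frac{d\cL}{dz},\dots\Big),
\]
where $M$ runs over distinct monomials in the derivatives of $\phi$ of orders $0,\dots,d-1$, and the $W_M$ are polynomials. In the variables \eqref{eq:stretch},
\begin{equation}\label{eq:L}
\cL[w]=\epsilon^{2-n}\sum_{k=0}^db_k\delta^k\partial^{d-k}\varphi^{\nu-k}.
\end{equation}
Differentiating \eqref{eq:main} $d$ times shows that on the formal profile this belongs to $\FF$. By \eqref{eq:system}, $q_1,\dots,q_d$ belong to $\FF[\varphi,\dots,\varphi^{(d-1)}]$. So $\varphi,\dots,\varphi^{(d-1)}$ are algebraically independent over $\FF$ by Lemma \ref{lem:indep}. Therefore every $W_M(z,\cL,\dots)$ belongs to $\fp$. These polynomials vanish on $w$, hence on $\widetilde w$, and so does $W$.
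\end{proof}

Call a series $v=\sum\delta^iv_i(\zeta)$ \emph{admissible} if the following hold: the $v_i$ are holomorphic on a common simply connected domain, $v_0$ is univalent and has no zeros, and $w=v(z/\epsilon)/\epsilon$ solves $\fp$. Such a series has a formal inverse $\zeta=\sum\delta^i\zeta_i(v)$. Put $p=v_0^\nu$. After shrinking the domain we may write the curve $v=v_0(\zeta)$ as $\zeta=\chi(p)$, and we call $\chi$ a \emph{limit function}. The formal profile is admissible on a small disc near $\zeta=\infty$, so a limit function $\chi_0$ exists. Two operations produce new ones.

First, let $c$ be small. We can solve $\cL[\widetilde w]=\cL[w]$ starting from $\widetilde v_0^{\,\nu}=v_0^\nu+c$. Indeed, by \eqref{eq:L} each later order in $\delta$ only requires $d$ integrations. By Lemma \ref{lem:closure}(ii), $\chi(p-c)$ is a limit function.

Second, apply $\cL$ to $z$ as a function of $w$. This gives
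\[
\delta^{-1}\sum_{k=0}^d(-1)^{\nu-k}b_k\frac{d^{d-k}}{dv^{d-k}}(v-\delta\zeta)^{\nu-k}=C\delta^{-1}v^2-(-1)^\nu\Lambda\zeta+O(\delta),
\]
where $C$ is a constant and
\[
\Lambda\zeta=\sum_{k=0}^d(-1)^k(\nu-k)b_k\frac{d^{d-k}}{dv^{d-k}}\big(v^{\nu-k-1}\zeta\big).
\]
The linear operator $\Lambda$ is nonsingular for $v\ne0$. It satisfies $\Lambda v^\sigma=Q(\sigma)v^{\sigma+1}$ with
\[
Q(\sigma)=\sum_{k=0}^d(-1)^k(\nu-k)b_k\,(\sigma+2)_{d-k}.
\]
All the numbers $(-1)^kb_k$ are positive. So $Q$ has degree $d\ge1$ and no root in $[0,\infty)$. Fix a root $\sigma$ and put $\kappa=\sigma/\nu$, which is not a nonnegative integer. For small $t$, replace $\zeta_0$ by $\zeta_0+tv^\sigma$. Solving one linear equation for $\Lambda$ at each order in $\delta$, we extend this to a series with the same value of $\cL$. By parts (i), (ii) and again (i) of Lemma \ref{lem:closure}, $\chi(p)+tp^\kappa$ is a limit function.

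Combining the two operations, we find that
\begin{equation}\label{eq:family}
\chi_0(p)+\sum_{i=0}^rt_i(p+c_i)^\kappa
\end{equation}
is a limit function on a fixed small disc, for every $r$ and all sufficiently small $c_i$ and $t_i$.

Now suppose that $\fp$ contains a nonzero $W$ of order $r$. The lowest power of $\epsilon$ in $W(\epsilon\zeta,\epsilon^{-1}v,\epsilon^{-2}v',\dots)$ has as coefficient a nonzero polynomial $W_0(\zeta,v,\dots,v^{(r)})$. It vanishes on $v_0$ for every admissible $v$. Take the $c_i$ distinct. The Wronskian of the functions $(p+c_i)^\kappa$ is a nonzero multiple of a Vandermonde determinant, so it does not vanish. As $p$ and the $t_i$ vary, the $r$-jets of the curves \eqref{eq:family} therefore fill an open set. Hence $W_0=0$, a contradiction. Proposition \ref{prop:formal} and Theorem \ref{thm:two} are proved.\qed

\section{Several nodes}\label{sec:all}

\subsection{The explicit cases}

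For $n=2$ the boundary is algebraic \cite{AS}. For $n=4$ and nodes on the $x_1$-axis we follow \cite{EL,KL}. The profile bounds a simply connected symmetric domain $D$ in the plane of $z=x_1+ix_4$. Away from the nodes, $V=x_4u$ satisfies $\Delta V=x_4$ in $D$, and $\nabla V=0$ on $\partial D$. So $16iV_z+(z-\bar z)^2$ is meromorphic in $D$ and equals $(z-\bar z)^2$ on $\partial D$.

Let $\psi$ be a conformal map of the unit disc onto $D$ with real Taylor coefficients, and put $A(\xi)=\psi(\xi)-\psi(1/\xi)$. Then $A^2$ is real on the unit circle and extends meromorphically to the disc, so it is rational. Thus $P\,dA/d\xi=QA$ for polynomials $P\neq0$ and $Q$. This identity shows that $P\,d\psi/d\xi-Q\psi$ extends to an entire function of polynomial growth, that is, to a polynomial. Hence $\psi$ is differentially algebraic, and so is the profile $(z,\bar z)=(\psi(\xi),\psi(1/\xi))$. This proves Theorem \ref{thm:all}(a).

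\subsection{Dimensions other than two and four}

Choose coordinates with $a_1=0$ and $a_2$ on the positive $x_1$-axis. The set $P_a$ contains $(t,t,0,\dots,0)$ for all large $t$. The corresponding domains are dilates of the ovaloids with equal weights and small $\epsilon$. So case (ii) of Lemma \ref{lem:wron} contradicts Proposition \ref{prop:formal}, and Theorem \ref{thm:all}(b) follows for $n\ne4$.

\subsection{Non-collinear nodes in dimension four}

Suppose that case (ii) of Lemma \ref{lem:wron} holds. Choose three non-collinear nodes $a_1,a_2,a_3$, with coordinates such that they lie in the plane $x_3=x_4=0$. Give the other nodes weight zero. The equations $W_i=0$ then hold for the formal boundary with nodes $\epsilon a_j$ and positive weights of sum one. By Lemma \ref{lem:poly} they hold for all real weights of sum one.

Differentiating a minimal relation in the variable $x_i$ expresses some $\partial_i^{r_i}g$ rationally in $x_i$ and lower $\partial_i$-derivatives of $g$. Hence the coordinates and all derivatives of $g$ lie in a finitely generated field.

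Put $x'=(x_1,x_2)$ and $x_\pm=x_3\pm ix_4$, and use the rational coordinates
\[
z=|x|^2/x_+,\qquad w=x_+,\qquad\lambda=x'/x_+\in\CC^2 .
\]
With $\xi=1/\omega_+$ we have $\omega'=\lambda/\xi$ and $\omega_-=\xi-(\lambda\cdot\lambda)/\xi$ on the unit sphere, and $z=\rho\xi$, $w=\rho/\xi$ on the boundary. So \eqref{eq:stretch} gives a series $v(\zeta,\lambda)$ whose coefficients are polynomial in $\lambda$. By the chain rule, its partial derivatives generate a field of finite transcendence degree. We contradict this in three steps. From now on $\Delta$ and $\nabla$ act on $\lambda$.

\medskip\noindent\emph{Step 1: the equation.}
The linear form $\tau_\lambda(x)=x_-+2\lambda\cdot x'-(\lambda\cdot\lambda)x_+$ is isotropic, so its powers are harmonic. If $P=\sum_jP_j(\lambda)\xi^{-j}$ is a polynomial on the sphere, then
\begin{equation}\label{eq:mean}
\langle P\,\tau_\lambda^\ell\rangle=\frac{\ell!}{(2)_\ell}\sum_{k\ge0}\frac{\Delta^kP_{\ell+2k}(\lambda)}{4^kk!\,(\ell+2)_k}.
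\end{equation}
To see this for $\lambda=0$, average first over the argument of $\omega_+$. Then use $\langle|\omega_+|^{2\ell}S(\omega')\rangle=\ell!\,\Delta^kS/(4^kk!\,(2)_{\ell+k})$ for $S$ homogeneous of degree $2k$, which follows by integrating against $e^{-|x|^2}$. The general case follows because the mean of a polynomial is invariant under complex rotations, and translation in $\lambda$ with $z,w$ fixed is such a rotation.

Take $P=\rho^{\ell+4}$. We have $\rho^{\ell+4}\xi^{\ell+2k}=z^{\ell+k+2}w^{2-k}$ and $2\,d\xi/\xi=dz/z-dw/w$. Integration by parts gives
\[
\frac4{\ell+4}P_{\ell+2k}=2\Res z^{\ell+k+1}\frac{w^{2-k}}{2-k}\,dz,
\]
where for $k=2$ the fraction is read as $\log(zw)$. Insert this and \eqref{eq:mean} in \eqref{eq:moment}. As in Lemma \ref{lem:equation}, we obtain
\[
v^2+\sum_{k\ge1}(\delta\partial^{-1})^kB_k=f+\delta h,\qquad B_k=\frac{2(-1)^k}{4^kk!}\,\Delta^k\frac{v^{2-k}}{2-k}.
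\]
Here the fraction is $\log(\zeta v)$ for $k=2$, the series $h$ lies in $\zeta^{-1}\CC[\lambda,\zeta][[\delta]]$, and
\[
f(\zeta,\lambda)=\sum_{j=1}^3\frac{m_j}{(\zeta-2\lambda\cdot a_j)^2}.
\]

Define $q_j$ by \eqref{eq:q}. Then \eqref{eq:system} holds with $v^2$ in place of $\varphi^\nu$. We have $B_1=-\frac12\Delta v$, and $r_1=O(\delta)$ because $v=\zeta^{-1}+O(\zeta^{-2})$ at $\delta=0$. Expand in Taylor series at a point $\lambda_0$ for which $f(\cdot,\lambda_0)$ has a simple zero. The Taylor coefficients of the $q_j$ satisfy a system \eqref{eq:slow} on the curve $v^2=f(\zeta,\lambda_0)$. They all lie in the field generated over $\FF$ by the derivatives of $v$ at $\lambda_0$. That field has finite transcendence degree over $\FF$, since specializing $\lambda$ cannot increase transcendence degree. By Lemma \ref{lem:mono}, it remains to find infinitely many brackets of the $X_c$ that are linearly independent at the origin.

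Collect the variables that correspond to $q_1$ into a series $y(\lambda)$. Then
\begin{equation}\label{eq:heat}
X_cy=-\tfrac12\Delta\big[J_c(y(\lambda),\lambda)\big],\qquad J_c(y,\lambda)=\int_c\sqrt{f-y}\;d\zeta.
\end{equation}

\medskip\noindent\emph{Step 2: choice of the weights.}
Fix $\lambda_*\in\RR^2$ such that the numbers $t_j=2\lambda_*\cdot a_j$ are distinct, and a real $\zeta_*>\max t_j$. Let $Q=\prod(\zeta-t_j)$, and take
\[
m_j=C\,\frac{(\zeta_*-t_j)^3}{Q'(t_j)},\qquad C^{-1}=\sum_j(\zeta_*-t_j).
\]
Partial fractions show that
\[
f(\zeta,\lambda_*)=C\frac d{d\zeta}\frac{(\zeta-\zeta_*)^3}{Q}=C\,\frac{(\zeta-\zeta_*)^2}{Q}\sum_j\frac{\zeta_*-t_j}{\zeta-t_j}.
\]
So $\sum m_j=1$, and $f(\cdot,\lambda_*)$ has a double zero at $\zeta_*$ and two simple zeros between the $t_j$. For $\lambda$ near $\lambda_*$, let $E(\lambda)$ be the critical value of $f$ at the critical point near $\zeta_*$. Then $E(\lambda_*)=0$ and
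\[
\nabla E(\lambda_*)=4C\sum_j\frac{a_j}{Q'(t_j)}.
\]
This real vector is nonzero, because $\sum1/Q'(t_j)=0$ and the nodes are not collinear. Take $\lambda_0$ near $\lambda_*$ with $E(\lambda_0)\ne0$.

Put $\vartheta=E(\lambda)-y$. For $(y,\lambda)$ near $(0,\lambda_*)$, the function $f-y$ has two zeros near $\zeta_*$, which collide when $\vartheta=0$. Let $c_0$ surround these two zeros. Let $c_1$ surround one of them and one of the other simple zeros. In a local coordinate $t$ with $f-y=t^2+\vartheta$, termwise integration gives the usual Picard--Lefschetz formulas
\[
J_{c_0}=\beta_0\,\vartheta,\qquad J_{c_1}=\beta_1\,\vartheta\log\vartheta+\beta_2 .
\]
The $\beta_i$ are holomorphic at $(0,\lambda_*)$, and $\beta_0,\beta_1$ do not vanish there.

\medskip\noindent\emph{Step 3: the brackets.}
Consider expressions $A\vartheta^{-k}+A_1\log\vartheta$, where $A$ and $A_1$ are holomorphic in $(y,\lambda)$ near $(0,\lambda_*)$ and polynomial in the derivatives of $y$. Say that such an expression has \emph{order at most} $k$. Say that it has \emph{order} $k$ if moreover $A\ne0$ at $\lambda=\lambda_*$, $y\equiv0$. Note that $\nabla\vartheta\cdot\nabla\vartheta\neq0$ at that point. Therefore $X_{c_1}y$ has order $1$, and $\Delta$ takes order $k\ge1$ to order $k+2$.

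Let $Z$ be a bracket of the $X_c$ such that $Zy$ has order $k\geq1$. By \eqref{eq:heat},
\[
[X_{c_0},Z]\,y=X_{c_0}(Zy)+\tfrac12\Delta\big(\partial_yJ_{c_0}\cdot Zy\big).
\]
The first term has order at most $k+1$, because $X_{c_0}y$ is holomorphic. The second has order $k+2$, because $\partial_yJ_{c_0}=-\beta_0\ne0$ at $(0,\lambda_*)$. By induction, the $y$-component of $(\ad X_{c_0})^iX_{c_1}$ has order $2i+1$.

At $y\equiv0$ these components are functions of $\lambda$ that grow like $|E|^{-2i-1}$ near $\lambda_*$. So they are linearly independent, and so are their Taylor series at $\lambda_0$. This is the required contradiction, and Theorem \ref{thm:all} is proved.\qed

\section{Appendix}

We prove Lemma \ref{lem:analytic}. Let $\Gamma$ be the boundary for a regular datum, with outer unit normal $\mathbf n$. Fix $k\ge3$ and $0<\gamma<1$. For small $\sigma\in C^{k,\gamma}(\Gamma)$, let $\Omega_\sigma$ be the domain bounded by the points $x+\sigma(x)\mathbf n(x)$, and put
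\[
\mathcal F(\sigma,a,m)(x)=\mathbf n(x)\cdot\nabla(U^{\Omega_\sigma}-U^\mu)\big(x+\sigma(x)\mathbf n(x)\big).
\]
The gradient $\nabla U^{\Omega_\sigma}$ is the single layer potential of the inner normal of $\partial\Omega_\sigma$. The boundary trace of a single layer potential, pulled back to $\Gamma$, is a real-analytic $C^{k,\gamma}$-valued function of the embedding in $C^{k,\gamma}$ and the density in $C^{k-1,\gamma}$ \cite{LR,DLM}. The nodes stay away from $\Gamma$, so $\mathcal F$ is real-analytic with values in $C^{k,\gamma}(\Gamma)$.

At the given datum, $U^\Omega-U^\mu$ vanishes outside $\Omega$. Hence $\mathcal F=0$ there, and the derivative of $\mathcal F$ in the direction $\dot\sigma$ is the exterior normal derivative of the single layer potential of $\dot\sigma$. This operator is invertible on $C^{k,\gamma}(\Gamma)$, since $n\ge3$ and the exterior is connected. The implicit function theorem gives a real-analytic solution $\sigma(a,m)$ of $\mathcal F=0$.

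For this solution, $u=U^\mu-U^{\Omega_\sigma}$ is harmonic outside $\Omega_\sigma$, tends to zero at infinity, and has vanishing derivative in a direction transversal to the boundary. By Hopf's lemma it vanishes outside. On $\partial\Omega_\sigma$ we then have $u=|\nabla u|=0$, and the second normal derivative from inside equals $1$. The $C^{2,\gamma}$ bounds near the boundary are uniform, so $u>0$ in an inner collar of fixed width. On the rest of $\Omega_\sigma$, positivity persists from the given datum, because the weights are nonnegative. Hence $\Omega_\sigma=\Omega(a,m)$. For nearby data this domain still contains the convex hull of the nodes.\qed

\end{document}
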